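\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\title{Equilibrium states of symmetric and lexicographic sub-shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sub-shifts defined by two lexicographic inequalities are studied. They include the symmetric sub-shifts and the codings of the maps $\beta x+\alpha \bmod 1$. It is proved that on every transitive member of this family with positive entropy, every H\"older potential has a unique equilibrium state, and that this state has positive entropy. This establishes a conjecture of Buzzi for the family. It is also proved that every symmetric sub-shift with positive entropy, transitive or not, is intrinsically ergodic, apart from one explicit parameter for each alphabet of even size at least four. Finally, a piecewise affine map is constructed for which Buzzi's conjecture fails and periodic measures are not dense.
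\end{abstract}
\maketitle

\section{Introduction}

\noindent An open dynamical system is obtained from a map by discarding the points whose orbits enter a given set, the \textit{hole}. For the doubling map with an interval around $\frac12$ as the hole, the attractor is coded by a \textit{lexicographic sub-shift}
$$\Sigma_{u,v}=\{\xi\in\{0,\dots,M\}^{\mathbb N}: u\preceq\sigma^n\xi\preceq v \text{ for every } n\ge0\}$$
with $M=1$ \cite{AB1,AB2}. For general $M$ these sub-shifts code the maps $x\mapsto\beta x+\alpha\bmod 1$ \cite{H1,CLR}. The \textit{symmetric sub-shifts} $\Sigma_a=\Sigma_{\bar a,a}$, where $\bar a_i=M-a_i$, correspond to symmetric holes and to unique expansions in non-integer bases. We consider two questions.
\begin{enumerate}
\item Which of these systems are intrinsically ergodic, that is, have a unique measure of maximal entropy?
\item More generally, does every H\"older potential have a unique equilibrium state, and does this state have positive entropy?
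\end{enumerate}

\vspace{1em}The main theorem of Alcaraz Barrera \cite{AB1} states that for $M=1$ almost every $\Sigma_a$ with positive entropy is intrinsically ergodic. That paper conjectures the same for every parameter and asks about larger alphabets. An almost-everywhere theorem for asymmetric holes is given in \cite{AB2}. In the transitive case, Question (1) is covered by Hofbauer's theory \cite{H1,H2}.

Less is known about Question (2). Uniqueness holds when $\sup\ph<P(\ph)$ \cite{DKU}, so the difficulty is to exclude equilibrium states of zero entropy. Buzzi \cite{Bu} excluded them for continuous transitive piecewise monotonic maps, and conjectured that continuity is unnecessary. Climenhaga and Thompson \cite{CT} treated $\beta$-shifts. Climenhaga and Cyr \cite{CC} treated their factors, and recorded that the conjecture is open for $\beta x+\alpha \bmod 1$. The closest result we know is that of Carapezza, L\'opez and Robertson \cite{CLR}, who prove uniqueness for these maps when $\beta>2$ and the orbit of $0$ stays away from $1$.

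\vspace{1em}Our main result, Theorem \ref{main}, answers Question (2) with no recurrence condition on $u$ or $v$: \textit{if $\Sigma_{u,v}$ is transitive and has positive entropy, then every H\"older potential has a unique equilibrium state, and this state has positive entropy.} Theorem \ref{symmetric} answers Question (1) for all symmetric sub-shifts: \textit{if $\Sigma_a$ has positive entropy, then it is intrinsically ergodic unless $M=2k+1\ge3$ and $a=(k+2)k^\infty$.} Theorem \ref{counter} shows that Theorem \ref{main} does not extend to all piecewise monotonic maps: \textit{Buzzi's conjecture fails for a transitive map all of whose branches have slope $2$.} The same map gives a negative answer to the problem of Hofbauer and Raith \cite{HR} on the density of periodic measures; see \cite{Ta} for its history.

\vspace{1em}The paper is organised as follows. Section \ref{background} fixes notation. Section \ref{diagram} describes a compressed form of Hofbauer's Markov diagram. Section \ref{hyperbolic} contains the main new argument, which excludes equilibrium states of zero entropy. Theorems \ref{main} and \ref{symmetric} are proved in Section \ref{ergodic}, the counterexample is constructed in Section \ref{branches}, and Section \ref{final} discusses the hypotheses.

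\section{Background}\label{background}

\noindent We refer to \cite{LM,W} for standard facts. Sequences are ordered lexicographically and logarithms are natural. For a word $w$ we write $|w|$ for its length and $[w]$ for its cylinder. A sub-shift is \textit{transitive} if for any admissible words $w,w'$ some word $ww''w'$ is admissible. The strict inequalities used in \cite{AB1} remove only countably many points from $\Sigma_a$, which does not affect ergodic measures of positive entropy.

Until Section \ref{branches}, $X=\Sigma_{u,v}$ has positive topological entropy $h$. Replacing $u$ and $v$ by $\min X$ and $\max X$ does not change $X$, so we assume $u,v\in X$. Then $u_1<v_1$.

\vspace{1em}For $\ph:X\to\mathbb R$, let $\operatorname{var}_k\ph$ be the largest oscillation of $\ph$ on a cylinder of length $k$. We call $\ph$ \textit{H\"older} if $\operatorname{var}_k\ph$ decays exponentially. Put $S_l\ph=\sum_{i<l}\ph\circ\sigma^i$ and $\eps_n=\sum_{k\ge n}\operatorname{var}_k\ph$. Then $\sum_n\eps_n<\infty$, and
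\begin{equation}\label{dist}
|S_l\ph(\xi)-S_l\ph(\zeta)|\le\eps_n\quad\text{if $\xi,\zeta$ share their first $l+n-1$ symbols.}
\end{equation}
The \textit{pressure} is
$$P(\ph)=\lim_{n\to\infty}\frac1n\log\sum_{|w|=n}\sup_{[w]}e^{S_n\ph}=\sup_\mu\Big(h(\mu)+\int\ph\,d\mu\Big),$$
where $\mu$ runs over invariant probability measures. A measure attaining the supremum is an \textit{equilibrium state}. Equilibrium states exist, and almost all their ergodic components are equilibrium states. We use the following theorem.

\begin{theorem}[Buzzi and Sarig \cite{BS}]\label{BS}
Let $\psi$ be a bounded potential with summable variations on a topologically transitive countable Markov shift. If $\sup_\nu(h(\nu)+\int\psi\,d\nu)$ is finite, then at most one invariant probability measure attains it.
\end{theorem}

\section{The diagram of a lexicographic sub-shift}\label{diagram}

\noindent The diagram, the map $Q$ and the lifting of measures described here are due in substance to Hofbauer \cite{H1,H2,H3}. We give proofs in the form we need. Each statement about $u$ has a counterpart for $v$, obtained by reversing the order.

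\subsection*{Cuts}
For an admissible word $w$ put $F(w)=\{\xi:w\xi\in X\}$. Let $i$ and $j$ be the lengths of the longest suffixes of $w$ that are prefixes of $u$ and of $v$, respectively. Then
$$F(w)=\{\xi\in X:\sigma^iu\preceq\xi\preceq\sigma^jv\}.$$
Indeed, a suffix of $w$ imposes a lower bound on $\xi$ only if it is a prefix of $u$. If its length is $k\le i$, this bound is $\sigma^ku$, and $\sigma^ku\preceq\sigma^iu$ because $u\preceq\sigma^{i-k}u$.

A \textit{$u$-cut} is a non-empty prefix $x$ of $u$ no non-empty suffix of which is a prefix of $v$. We put $t(x)=\sigma^{|x|}u$, so that $F(x)=X\cap[t(x),v]$. We write $x'$ for $x$ with its last symbol increased by one. The \textit{$v$-cuts} are defined symmetrically, and for them $x'$ has its last symbol decreased by one. These are the two \textit{sides}. Cuts on one side are ordered by length, and $x^-,x^+$ are the neighbours of $x$. The first cuts are $u_1$ and $v_1$, and for them $x^-$ is the empty word $\varnothing$.

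\begin{lemma}\label{cutlemma}
Let $x$ be a $u$-cut with $t(x)\ne v$. Let $r$ be the first place where $t(x)$ and $v$ differ, let $c=t(x)_r$, and put $w_d=v_1\cdots v_{r-1}d$. Then $x^+=xw_c$, the word $q=w_{v_r}$ is a $v$-cut, and
$$F(x)=w_cF(x^+)\ \cup\ qF(q)\ \cup\bigcup_{c<d<v_r}w_dX .$$
\end{lemma}
\begin{proof}
The words $w_c$ and $q$ are admissible. Hence for $d>c$ every non-empty suffix of $w_d$ is greater than the prefix of $u$ of the same length. For $d<v_r$ every such suffix is smaller than the corresponding prefix of $v$. Thus $q$ and $xw_c$ are cuts, and $F(w_d)=X$ for $c<d<v_r$. Prefixes of $u$ strictly between $x$ and $xw_c$ end with a prefix of $v$, so they are not cuts. Finally, every point of $F(x)$ starts with some $w_d$, $c\le d\le v_r$, and for $d>c$ the condition $w_d\xi\succeq t(x)$ is automatic.
\end{proof}

The \textit{diagram} $\Gamma$ has the cuts and $\varnothing$ as vertices. The following edges leave a cut $x$ as in Lemma \ref{cutlemma}:
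\begin{itemize}
\item a \textit{step} to $x^+$, labelled $w_c$;
\item a \textit{jump} to $Rx:=q$, labelled $q$;
\item a \textit{reset} to $\varnothing$, labelled $w_d$, for each $c<d<v_r$.
\end{itemize}
From $\varnothing$ there are steps to $u_1$ and $v_1$, labelled by these symbols, and a reset labelled $d$ for each $u_1<d<v_1$. If $F(x)$ is a single point, no edge leaves $x$.

We write $\ell(\gamma)$ for the label of a path $\gamma$ and $|\gamma|$ for the length of that label. A path is determined by its first vertex and its label. The \textit{block} of a jump from $z$ is the word $z$, and the block of a reset $e$ from $z$ is $z\ell(e)$. If $\gamma$ goes from $x$ to $y$ and its jumps and resets have blocks $B_1,\dots,B_r$, then
\begin{equation}\label{blocks}
\ell(\gamma)F(y)\subset F(x),\qquad x\ell(\gamma)=B_1\cdots B_r\,y.
\end{equation}

For $|x|\ge2$ put $Qx=R(x^-)$. This is a cut on the opposite side, $|x|=|x^-|+|Qx|$, and the words $x$ and $x^-Qx$ differ only in their last symbol. The \textit{line} of $x$ is the sequence $x,Qx,Q^2x,\dots$, which ends at a cut of length one. Call $x$ \textit{simple} if no reset leaves $x^-$. For $|x|\ge2$,
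\begin{equation}\label{simple}
x=x^-(Qx)'\quad\text{and}\quad x'=x^-Qx\qquad\text{if $x$ is simple.}
\end{equation}
If $x$ is not simple, then $F(x')=X$. In that case at least three admissible words of length $|Qx|$ extend $(Qx)^-$, so $Qx$ is not simple either. Equivalently, \textit{if $Qx$ is simple then so is $x$.}

\begin{lemma}\label{loops}
Let $\ph$ be H\"older and let $o$ be a vertex. For a closed path $\gamma$ at $o$ put $W(\gamma)=\inf_{\xi\in F(o)}S_{|\gamma|}\ph(o\ell(\gamma)\xi)$. For any family of closed paths at $o$, none of which is an initial part of another,
$$\sum_\gamma e^{W(\gamma)-P(\ph)|\gamma|}\le1 .$$
\end{lemma}
\begin{proof}
Otherwise $\sum e^{W(\gamma)-s|\gamma|}\ge1$ for a finite subfamily and some $s>P(\ph)$. Different concatenations of these paths have different labels, and $W$ is superadditive by \eqref{blocks}. Hence $\sum_ne^{-sn}\sum_{|w|=n}\sup_{[ow]}e^{S_n\ph}$ diverges, contradicting $s>P(\ph)$.
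\end{proof}

\subsection*{Transitivity}
A $u$-cut $x$ is \textit{held by} a $v$-cut $y$ if $t(x)\succeq(y')^\infty$. Symmetrically, $y$ is held by $x$ if $t(y)\preceq(x')^\infty$. If both conditions hold, we call $(x,y)$ a \textit{trap}. This is the usual renormalisation of Lorenz maps \cite{GS}. We shall often use the following criterion.
\begin{itemize}
\item[(H)] Let $x_1,x_2,\dots$ be the cuts following $x$, and let $k\ge1$. Suppose that $x_i$ is simple with $Qx_i=y$ for all $i<k$, and that $Qx_k>y$. Then $x$ is held by $y$.
\end{itemize}
Indeed, in this situation $t(x)$ starts with $(y')^{k-1}y$.

\begin{lemma}\label{trap}
\begin{enumerate}
\item If $(x,y)$ is a trap, then
\begin{equation}\label{trapincl}
F(x)\subset yF(y)\cup y'F(x),\qquad F(y)\subset xF(x)\cup x'F(y).
\end{equation}
The set $Y=\bigcup_{n\le|x|+|y|}\sigma^n([x]\cup[y])$ is a sub-shift with entropy at most $\log2/\min(|x|,|y|)$.
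\item Suppose that a set of vertices contains cuts on both sides but not $\varnothing$, and that no edge leaves it. Then its shortest cuts on the two sides form a trap.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A point of $F(x)$ starts with $y$ or $y'$. The inequality $t(x)\succeq(y')^\infty$ implies $t(x)\succeq y't(x)$. So if $y'\xi\in F(x)$, then $\xi\succeq t(x)$. This proves \eqref{trapincl}, from which the invariance of $Y$ and the entropy bound follow.

(2) Let $x,y$ be the shortest cuts. Every cut $z>x$ is simple and has $Qz\ge y$. So $t(x)$ either equals $(y')^\infty$ or starts with $(y')^ky$ for some $k\ge0$. The same argument applies to $y$.
\end{proof}

\begin{lemma}\label{transitive}
Let $X$ be transitive. Then both sides are infinite and there are only finitely many traps, each with $Y=X$. There is a strongly connected set of vertices $\Gamma_0$ which no edge leaves and which contains all but finitely many cuts. Every point of $X$ is a shift of $x\ell(\gamma)$ for some infinite path $\gamma$ in $\Gamma_0$ with first vertex $x$.
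\end{lemma}
\begin{proof}
If $F(x)=\{v\}$, then all admissible words occur in $v$, including $x$. So $v$ is periodic and $X$ is finite, which is excluded. Hence both sides are infinite.

For a trap $(x,y)$, every admissible word occurs in a point of $[x]$, so $Y=X$ and $\min(|x|,|y|)\le\log2/h$. A cut $x$ can only be held by cuts $y\le Rx$. Therefore there are finitely many traps.

By Lemma \ref{trap}(2), the set of vertices reachable from a given vertex is either all of $\Gamma$ or the set of cuts from some trap onwards. Let $\Gamma_0$ be minimal among these finitely many sets. It is strongly connected. The last assertion is clear if $\varnothing\in\Gamma_0$, and otherwise follows from $Y=X$.
\end{proof}

\subsection*{Lifting measures}
A \textit{component} is a strongly connected component of $\Gamma$ that contains a cycle. Subdivide its edges into edges labelled by single symbols. The infinite paths then form a transitive countable Markov shift, which the label map sends into $X$. We say that the component \textit{carries} the images of the invariant measures of this Markov shift.

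\begin{lemma}\label{lift}
\begin{enumerate}
\item A component carries at most one equilibrium state of a given H\"older potential.
\item Every ergodic measure $\mu$ with $h(\mu)>0$ is carried by a component. If $X$ is transitive, it is carried by $\Gamma_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The label map is countable-to-one, so it preserves entropy. Apply Theorem \ref{BS} to $\ph\circ\ell$.

(2) Let $\xi$ be a typical two-sided sequence for the natural extension of $\mu$. Let $i_k,j_k$ be the lengths of the longest prefixes of $u,v$ that end at position $k$ of $\xi$. These are finite. Indeed, by the Shannon--McMillan--Breiman theorem the word of length $n$ ending at $k$ has measure at most $e^{-nh(\mu)/2}$ for large $n$. There are only two prefixes of length $n$, so the Borel--Cantelli lemma applies.

Call $k$ a \textit{node} if $i_kj_k=0$. At a node, the longer of the two prefixes is a vertex of $\Gamma$. If a prefix of $v$ is followed in $\xi$ by another prefix of $v$, their concatenation is again a prefix of $v$, because $v=\max X$. Hence $k-j_k$ is a node for every $k$. After a node with vertex $x$, the sequence $\xi$ continues with a point of $F(x)$. Almost surely $F(x)$ is not a single point, as $\mu$ has no atoms. So $\xi$ next reads the label of an edge leaving $x$. By Lemma \ref{cutlemma} and its proof, the next node is at the end of that label, and its vertex is the endpoint of the edge. Thus $\xi$ determines a two-sided path, measurably and equivariantly. By recurrence and ergodicity, this path lies almost surely in one fixed component.

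Now let $X$ be transitive and $\Gamma_0\neq\Gamma$, and let $(x,y)$ be the trap at which $\Gamma_0$ begins. By $Y=X$ and \eqref{trapincl}, almost every $\xi$ contains $x$ or $y$. On the other hand, a $u$-cut $z<x$ satisfies $z^+\le x$ and $|Rz|<|x|<|y^+|$, so $Rz\le y$. The same holds with the sides exchanged. Hence along a path outside $\Gamma_0$ we always have $i_k<|x|$ and $j_k<|y|$. So the path of $\xi$ lies in $\Gamma_0$.
\end{proof}

\section{Hyperbolicity of H\"older potentials}\label{hyperbolic}

\noindent This section is devoted to the following theorem.

\begin{theorem}\label{hyp}
If $X$ is transitive and $\ph$ is H\"older, then $P(\ph)>\int\ph\,d\mu$ for every invariant probability measure $\mu$.
\end{theorem}

Throughout the section $X$ is transitive and, after subtracting a constant, $P(\ph)=0$. The aim is to show that the Birkhoff sums along cuts tend to $-\infty$. If they do not, we find pairs of cycles in $\Gamma$ which meet and whose sums are bounded (Lemma \ref{meet}). We use these pairs twice: first to prove that the sums are asymptotically additive (Lemma \ref{additive}), and then to contradict $P(\ph)=0$.

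\subsection*{Weights of cuts}
For a $u$-cut $x$ put
$$f(x)=S_{|x|}\ph(xv),\qquad g(x)=S_{|x|}\ph(x'u),\qquad\delta(x)=g(x)-f(x).$$
For $v$-cuts exchange $u$ and $v$. The points involved belong to $X$ by Lemma \ref{cutlemma}, and $\delta$ is bounded. If $x$ is simple and $q=Qx$, then \eqref{dist} and \eqref{simple} give
\begin{equation}\label{rec}
\begin{gathered}
|f(x)-f(x^-)-g(q)|\le\eps_{|q|},\qquad |g(x)-f(x^-)-f(q)|\le\eps_{|q|},\\
|\delta(x)+\delta(q)|\le2\eps_{|q|}.
\end{gathered}
\end{equation}
For any cut $x$, write $x_i=Q^ix$. Up to its last symbol, $x$ equals $x_0^-\cdots x_{r-1}^-x_r$. In this word $x_i^-$ is followed by the first $|x_{i+1}|-1$ symbols of $x_{i+1}$. The lengths $|x_i|$ strictly decrease and $\sum\eps_n<\infty$, so uniformly in $x$ and $r$,
\begin{equation}\label{line}
f(x)=\sum_{i<r}f(x_i^-)+f(x_r)+O(1).
\end{equation}
Since $P(\ph)=0$, we have $S_{|w|}\ph(w^\infty)\le0$ whenever $w^\infty\in X$. Let $x,y$ be cuts on one side and $q$ a cut on the other. By \eqref{dist}, if $(q')^\infty\in X$ and $x=y(q')^k$, then
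\begin{equation}\label{run}
g(q)\le\eps_{|q|},\qquad f(x)\le f(y)+2\eps_{|q|}.
\end{equation}

\begin{definition}
A simple cut $x$ with $|x|\ge2$ is \textit{closed} if $RQx<x$, and \textit{open} otherwise. For closed $x$, let $\gamma_x$ be the cycle that jumps from $x^-$ to $Qx$, jumps to $RQx$, and returns to $x^-$ by steps. A cut $x$ is an \textit{ascent} if $Qx>Q(x^-)$, and a \textit{descent} if $Qx<Q(x^-)$.
\end{definition}

The blocks of $\gamma_x$ are $x^-$ and $Qx$. Hence $|\gamma_x|=|x|$ and $(x')^\infty\in X$.

\begin{lemma}\label{open}
\begin{enumerate}
\item A descent is not open.
\item Let $x$ be a sufficiently long open cut and $q=Qx$. Then $x^-$ is not held by $q$, the cut $x^+$ is not an ascent, and $(q')^\infty\in X$.
\item The function $f$ is bounded above.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For a descent, $|RQx|<|(Qx)^+|\le|Q(x^-)|<|x|$.

(2) Let $x$ be a $u$-cut. Since $Rq>x^-$, the cut $q$ is held by $x^-$, by (H). There are finitely many traps and $|x|=|x^-|+|q|$. So for long $x$ the cut $x^-$ is not held by $q$. By (H), $x^+$ is not an ascent. Moreover $q't(x)=t(x^-)\prec(q')^\infty$. Therefore, for $0\le i<|q|$,
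$$u\preceq\sigma^it(x^-)\prec\sigma^i((q')^\infty)\prec\sigma^iv\preceq v .$$

(3) If $x$ is closed or not simple, then $(x')^\infty\in X$, so $f(x)$ is bounded above. If $x$ is long and open, let $y$ be the last cut before $x$ that is not both long and open. By (1) and (2), $Q$ takes a constant value $q$ on the cuts in $(y,x]$. So $x=y(q')^k$, and \eqref{run} applies.
\end{proof}

\subsection*{Transition probabilities}
Give each edge $e$ a weight $\omega(e)$ as follows. A step has weight $0$. The jump from $x^-$ to $Qx$ has weight $f(x^-)-\eps_{|Qx|}$. A reset with block $B$ has weight $\inf_{[B]}S_{|B|}\ph$. Weights are added along paths. By \eqref{dist} and \eqref{blocks}, $\omega(\gamma)\le W(\gamma)$ for every closed path.

Fix $o\in\Gamma_0$ and put $m(o)=1$. For any other $x\in\Gamma_0$, let $m(x)$ be the sum of $e^{\omega(\gamma)}$ over the paths from $x$ that stop on first reaching $o$. Then
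\begin{equation}\label{super}
\sum_{e:x\to y}e^{\omega(e)}m(y)\le m(x)\qquad(x\in\Gamma_0).
\end{equation}
For $x\ne o$ this is an equality, and for $x=o$ it follows from Lemma \ref{loops}. As $\Gamma_0$ is strongly connected, $0<m<\infty$. For a cut $x$ longer than $o$, group the paths by their first edge that is not a step. This writes $m(x)$ as the tail of a convergent series, one series for each side. Hence
\begin{equation}\label{mzero}
m(x)\to0\quad\text{as }|x|\to\infty .
\end{equation}

Call $e^{\omega(e)}m(y)/m(x)$ the \textit{probability} of an edge $e:x\to y$. The product of the probabilities along a closed path $\gamma$ is $e^{\omega(\gamma)}$. For $z^-\in\Gamma_0$, the step and the jump from $z^-$ have probabilities
$$\rho(z)=\frac{m(z)}{m(z^-)},\qquad\pi(z)=e^{f(z^-)-\eps_{|Qz|}}\frac{m(Qz)}{m(z^-)},$$
and $\rho(z)+\pi(z)\le1$. Multiplying along a line and using \eqref{line}, we obtain
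\begin{equation}\label{product}
\frac{e^{f(x)}}{m(x)}=e^{O(1)}\,\frac{e^{f(x_r)}}{m(x_r)}\prod_{i<r}\frac{\pi(x_i)}{\rho(x_i)},\qquad x_i=Q^ix,
\end{equation}
provided that $x_i^-\in\Gamma_0$ for $i<r$.

We say that $\gamma_x$ and $\gamma_y$ \textit{meet} if they are different cycles with a common vertex. Suppose that this happens in $\Gamma_0$, and follow both cycles from that vertex. At some vertex $z^-$ one of them, say $\gamma_x$, takes the step and the other takes the jump. Thus
\begin{equation}\label{split}
e^{\omega(\gamma_x)}\le\rho(z),\qquad e^{\omega(\gamma_y)}\le\pi(z),\qquad\rho(z)+\pi(z)\le1 .
\end{equation}

\subsection*{Cuts of bounded weight}
A sequence of cuts $(x_n)$ is \textit{good} if $|x_n|\to\infty$ and $f(x_n)$ is bounded below. We discard finitely many terms whenever convenient. Let $Jx$ be the first cut such that $Q$ is constant on $[Jx,x]$.

\begin{lemma}\label{good}
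Let $(x_n)$ be good.
\begin{enumerate}
\item The cuts $x_n$ are simple, $|Rx_n|\to\infty$, and $(x_n^-)$ and $(Qx_n)$ are good.
\item If the $x_n$ are closed, then $\omega(\gamma_{x_n})=g(x_n)+o(1)$.
\item If $((Qx_n)')^\infty\in X$ for all $n$, then $(Jx_n)$ is good and $g(x_n)\le g(Jx_n)+o(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \eqref{super}, $m(x_n)\ge e^{f(x_n)-\eps_1}m(Rx_n)$, so \eqref{mzero} gives $|Rx_n|\to\infty$. By \eqref{line} with $r=1$ and Lemma \ref{open}(3), both $f(x_n^-)$ and $f(Qx_n)$ are bounded below. So $(x_n^-)$ is good, and then $|Qx_n|=|R(x_n^-)|\to\infty$. If $x_n$ is not simple, the reset with block $x_n'$ gives $m(x_n^-)\ge e^{f(x_n)-O(1)}m(\varnothing)$. By \eqref{mzero}, this happens only finitely often.

(2) We have $\omega(\gamma_x)=f(x^-)+f(Qx)-\eps_{|Qx|}-\eps_{|RQx|}$. Use (1) and \eqref{rec}.

(3) The cut $q=Qx_n$ is simple, hence so are all cuts in $[Jx_n,x_n]$. Therefore $x_n=(Jx_n)(q')^k$, and \eqref{run} applies. Moreover $|Jx_n|>|q|$, and $|\delta(x_n)-\delta(Jx_n)|\le4\eps_{|q|}$ by \eqref{rec}.
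\end{proof}

Call a family of good sequences \textit{hereditary} if it is closed under passing to subsequences, under the operations $x\mapsto x^-$ and $x\mapsto Qx$, and under $x\mapsto Jx$ when the hypothesis of Lemma \ref{good}(3) holds. The family of all good sequences is hereditary.

\begin{lemma}\label{meet}
Every non-empty hereditary family $\mathcal F$ contains sequences $(x_n)$, $(y_n)$ of closed cuts such that $\gamma_{x_n}$ and $\gamma_{y_n}$ meet for every $n$.
\end{lemma}
\begin{proof}
Suppose not. By passing to subsequences, we may assume that each alternative below holds either for all $n$ or for none. We therefore omit $n$ and speak of cuts in $\mathcal F$. They are all simple. Note that cycles $\gamma_x,\gamma_y$ with $|x|\neq|y|$ are different.

\textit{Step 1: no $x\in\mathcal F$ is a descent.} Suppose that $q=Q(x^-)>Qx$. Then $x$ is closed, by Lemma \ref{open}(1). By \eqref{simple} the word $x^-$ ends with $Qq$, so $F(x^-)\subset F(Qq)$. Hence
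$$RQq\le R(x^-)=Qx<q .$$
Thus $q$ is closed and $\gamma_q$ passes through $Qx$. So does $\gamma_x$, a contradiction.

\textit{Step 2: if $x\in\mathcal F$ and $Q(x^-)=Qx$, then $x^-$ is open.} Otherwise $RQx<x^-$, so both $x^-$ and $x$ are closed, and their cycles meet at $Qx$.

By Lemma \ref{open}(2) it follows that $Jx\in\mathcal F$ for every $x\in\mathcal F$. By Step 1, $Jx$ is an ascent.

\textit{Step 3: if $x\in\mathcal F$ is an ascent, then $y=x^-$ is an ascent and $RQy=y^-$.} By Lemma \ref{open}(2), $y$ is closed. Suppose that $Q(y^-)=Qy=q$. Then $y^-$ is open by Step 2, while $y^{--}$ is held by $q$ by (H). This contradicts Lemma \ref{open}(2). So $y$ is an ascent by Step 1, and therefore $y^-$ is closed too. If $RQy<y^-$, then $\gamma_y$ and $\gamma_{y^-}$ meet at $y^{--}$. Hence $RQy=y^-$.

Call a cut $y$ \textit{balanced} if $RQy=y^-$. In that case $y^*=(Qy)^+$ is a cut on the opposite side with $Qy^*=y^-$ and $|y^*|=|y|$.

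\textit{Step 4.} By Steps 2 and 3, $\mathcal F$ contains a balanced ascent $w$ such that $y=w^-$ is balanced. Since $Qw>Qy$, criterion (H) shows that $y^-$ is held by $Qy$.

Put $s=Qw\in\mathcal F$, so that $s\ge y^*$. By Steps 2 and 3, $(Js)^-$ is balanced. So the side of $w$ has a cut of length $|(Js)^-|<|w|$. It follows that $|(Js)^-|\le|y|=|y^*|$, that is, $Js\le(y^*)^+$. There are two cases.
\begin{itemize}
\item If $Js=(y^*)^+$, this cut is an ascent, so $Q((y^*)^+)>Qy^*=y^-$.
\item If $Js\le y^*$, then $Q$ equals $y^-$ on $[y^*,s]$, and $Q(s^+)=RQw=y>y^-$.
\end{itemize}
All cuts with $Q$-value $y^-$ are simple, since $y^-$ is. So in both cases (H) shows that $(y^*)^-=Qy$ is held by $y^-$. Thus $y^-$ and $Qy$ form a trap. Their lengths tend to infinity with $n$, contradicting Lemma \ref{transitive}.
\end{proof}

\begin{lemma}\label{additive}
If $(x_n)$ is good, then $g(x_n)=g(x_n^-)+g(Qx_n)+o(1)$.
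\end{lemma}
\begin{proof}
Apply Lemma \ref{meet} to the family of all good sequences. By Lemma \ref{good}, the resulting cycles have weights bounded below, and the lengths of their vertices tend to infinity. By \eqref{split}, there are $c>0$ and infinitely many cuts $z$ with $\max(\rho(z),\pi(z))\le1-c$. Hence, for every large $N$,
\begin{equation}\label{zero}
\prod_{|z|>N}\max(\rho(z),\pi(z))=0 .
\end{equation}

Call cuts $x,y$ on opposite sides \textit{linked} if $Qx\le y$ and $Qy\le x$. Their lines then lie in $D=\{z\le x\}\cup\{z\le y\}$. We claim that
\begin{equation}\label{claim}
\delta(x_n)+\delta(y_n)\to0\quad\text{for any linked good sequences $(x_n),(y_n)$.}
\end{equation}
We again omit $n$.

Fix a large $N$, and suppose that the lines of $x$ and $y$ have no common element longer than $N$. Apply \eqref{product} to both lines, stopping at the first cut of length at most $N$. Up to a factor depending only on $N$, the number $m(x)m(y)$ is the product of $\rho(z)$ over $z\in D$ with $|z|>N$. Each factor $\pi(z)/\rho(z)$ in \eqref{product} replaces one $\rho(z)$ by $\pi(z)$, and no $z$ is used twice. Therefore
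$$e^{f(x)+f(y)}\le C_N\prod_{z\in D,\ |z|>N}\max(\rho(z),\pi(z)).$$
By \eqref{zero}, this is impossible for large $n$. So the two lines have a longest common element $w$, and $|w|\to\infty$.

Let $z$ be a shortest element of the two lines among those longer than $w$. Then $Qz=w$, and every other such element comes after $z$ or after $w$ on its side. Apply \eqref{product} to the line containing $z$, stopping at $z$, and to the other line, stopping at $w$. The ratio $m(x)m(y)/(m(z)m(w))$ is the product of $\rho$ over the cuts of $D$ that come after $z$ or after $w$ on their side. Once more, each factor $\pi/\rho$ cancels a different factor of this product. Hence
$$f(x)+f(y)\le f(z)+f(w)+O(1).$$
Since $f$ is bounded above, $w$ is good, and therefore simple. So all elements of the two lines that are longer than $w$ are simple. By \eqref{rec}, along each line $\delta$ changes sign at every application of $Q$, with total error at most $2\sum_{k\ge|w|}\eps_k=o(1)$. As $x$ and $y$ lie on opposite sides, they reach $w$ after numbers of applications of opposite parity. This proves \eqref{claim}.

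Now let $x$ be good. By \eqref{rec}, $\delta(x)+\delta(Qx)\to0$ and $\delta(x^-)+\delta(Q(x^-))\to0$. If $Q(x^-)\le Qx$, then $x^-$ and $Qx$ are linked. Otherwise $x$ and $Q(x^-)$ are linked. In both cases \eqref{claim} yields $\delta(x^-)+\delta(Qx)\to0$. Finally, \eqref{rec} gives
$$g(x)=f(x^-)+f(Qx)+o(1)=g(x^-)+g(Qx)+o(1).\qedhere$$
\end{proof}

\begin{proposition}\label{minus}
We have $f(x)\to-\infty$ as $|x|\to\infty$.
\end{proposition}
\begin{proof}
Otherwise $G=\limsup_{|x|\to\infty}g(x)$ is finite. Take a good sequence with $g(x_n)\to G$. Lemma \ref{additive} gives $G\le2G$, so $G\ge0$.

We show that $G\le0$. We may assume that the $x_n$ are all closed or all open. If they are closed, then $g(x_n)=\omega(\gamma_{x_n})+o(1)\le o(1)$. Suppose that they are open. By Lemmas \ref{open}(2), \ref{good}(3) and \ref{additive}, together with \eqref{run},
$$g(x_n)\le g(Jx_n)+o(1)=g((Jx_n)^-)+g(Qx_n)+o(1)\le g((Jx_n)^-)+o(1).$$
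The cut $Jx_n$ is open, because $RQ(Jx_n)=RQx_n\ge x_n$. So it is not a descent, and by the definition of $J$ it is an ascent. By Lemma \ref{open}(2), $(Jx_n)^-$ is closed, and the first case applies. Hence $G=0$.

Let $\mathcal F$ be the family of good sequences with $g(x_n)\to0$. It is non-empty. Since $G=0$, Lemmas \ref{additive} and \ref{good}(3) show that it is hereditary. Lemmas \ref{meet} and \ref{good}(2) now give pairs of cycles that meet and whose weights both tend to $0$. This contradicts \eqref{split}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}]
Suppose that $\int\ph\,d\mu=0$ for some $\mu$. Then some $\xi\in X$ satisfies $S_n\ph(\xi)\ge-1$ for all $n$. Otherwise, by compactness, every orbit would split into pieces of bounded length with sums less than $-1$. By Lemma \ref{transitive}, there is an infinite path $\gamma$ in $\Gamma_0$, with first vertex $x$, such that the sums $S_n\ph(x\ell(\gamma))$ are bounded below.

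Suppose first that $\gamma$ visits each vertex finitely often. Then it has finitely many resets. If it also has finitely many jumps, $x\ell(\gamma)$ ends with $u$ or $v$, so $f$ is bounded below on one side. This contradicts Proposition \ref{minus}. If it has infinitely many jumps, then by \eqref{blocks} the sequence $x\ell(\gamma)$ ends with a concatenation of cuts whose lengths tend to infinity. By Proposition \ref{minus} and \eqref{dist}, its sums are not bounded below, again a contradiction.

So $\gamma$ visits some vertex $o'$ infinitely often. After the first visit it is a concatenation $\gamma_1\gamma_2\cdots$ of first-return loops at $o'$. Since $\Gamma_0$ is infinite and strongly connected, there are two different first-return loops at $o'$. For each $i$, let $\eta_i$ be one of these two that differs from $\gamma_{i+1}$. None of the closed paths $\gamma_1\cdots\gamma_i\eta_i$ is an initial part of another, and by \eqref{dist} their values of $W$ are bounded below. This contradicts Lemma \ref{loops}.
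\end{proof}

\section{Ergodic properties of lexicographic and symmetric sub-shifts}\label{ergodic}

\noindent We can now prove the main theorem.

\begin{theorem}\label{main}
Let $\Sigma_{u,v}$ be a transitive lexicographic sub-shift with positive entropy, on any finite alphabet. Then every H\"older potential has a unique equilibrium state, and this state has positive entropy. In particular, this holds for every transitive $\Sigma_a$ with positive entropy, and for the coding of every transitive map $x\mapsto\beta x+\alpha\bmod1$ with $\beta>1$.
\end{theorem}
\begin{proof}
By Theorem \ref{hyp}, every equilibrium state has positive entropy. By Lemma \ref{lift}, every ergodic equilibrium state is carried by $\Gamma_0$, and there is at most one such state.
\end{proof}

For symmetric sub-shifts and the potential $\ph=0$, transitivity can be removed. The proof compares the entropies of the components. Related comparisons on entropy plateaus appear in \cite{AB1,ABK}, and the borderline case below is also visible in the estimates of Allaart, Baker and Kong \cite{AlBK}.

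\begin{theorem}\label{symmetric}
Let $a\in\{0,\dots,M\}^{\mathbb N}$ be such that $\Sigma_a$ has positive entropy. Then $\Sigma_a$ is intrinsically ergodic, unless $M=2k+1\ge3$ and $a=(k+2)k^\infty$. In that case it has exactly two ergodic measures of maximal entropy.
\end{theorem}
\begin{proof}
Here $u=\bar v$, so reflection is an automorphism of $\Gamma$. Every component contains $\varnothing$ or cuts on both sides. Hence, of any two components, one can be reached from the other. Applying this to a component and its reflection shows that every component is symmetric.

Suppose that there are two ergodic measures of maximal entropy. By Lemma \ref{lift} they are carried by different components $\mathcal C$ and $\mathcal C'$, say with $\mathcal C'$ reachable from $\mathcal C$. By Lemma \ref{trap}, the shortest cuts reachable from $\mathcal C'$ form a trap $(x,\bar x)$, and
$$h\le\frac{\log2}{n},\qquad n=|x| .$$
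All vertices of $\mathcal C$ are shorter than $n$. By Lemma \ref{loops} with $\ph=0$, no vertex has two first-return loops with lengths $l_1<l_2\le n$. We distinguish three cases.

\textit{Case 1: $\varnothing\notin\mathcal C$.} Let $y,\bar y$ be the shortest cuts of $\mathcal C$. Both sides have the same set of lengths and $|Ry|<|y^+|$, so $Ry\le\bar y$. By minimality $Ry=\bar y$, and likewise $R\bar y=y$. This gives a loop of length $2|y|$ at $\bar y$. As $h>0$, the component contains a longer cut. By symmetry we may then assume that some $z^-\in\mathcal C$ with $z^->y$ jumps to $\bar y$. The loop $\bar y\to y\to\dots\to z^-\to\bar y$ has length $|z|$, and $2|y|<|z|\le n$. This is impossible.

\textit{Case 2: $\mathcal C$ contains $\varnothing$ and a cut.} Then a reset leaves some cut $z^-\in\mathcal C$. This gives a first-return loop at $\varnothing$ of length $|z|$, where $2\le|z|\le n$. No cut in the line of $z$ is simple, so $\varnothing$ also has a loop of length one. This is impossible.

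\textit{Case 3: $\mathcal C=\{\varnothing\}$.} Then $0<h=\log(v_1-u_1-1)\le\log2/n$. So $n=1$ and $v_1-u_1=3$. Hence $M=2k+1$, $u_1=k-1$ and $v_1=k+2$ for some $k\ge1$. The trap condition reads $\sigma v\preceq k^\infty$. The inclusions \eqref{trapincl} place $Y$ inside the transitive sofic shift $Z$ generated by the words
$$(k+2)\,k^i\,(k-1)\,(k+1)^j,\qquad i,j\ge0,$$
which has entropy $\log2$. If $\sigma v\prec k^\infty$, some word $(k+2)k^i$ is forbidden. Then $Y$ has entropy less than $\log 2$ \cite[Corollary 4.4.9]{LM}, a contradiction. So $v=(k+2)k^\infty$. If $a\succ v$, then for large $i$ the sequence $(k+2)k^i(k+1)k^\infty\succ v$ would belong to $\Sigma_a$. Hence $a=v$.

Conversely, for $a=(k+2)k^\infty$ the diagram has two components, namely $\{\varnothing\}$ and the set of all cuts. They present the full shift on $\{k,k+1\}$ and the shift $Z$. Both have entropy $\log2$, and their measures of maximal entropy differ. By Lemma \ref{lift} there are no other ergodic ones.
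\end{proof}

For $M=1$ there is no exception, which is the conjecture of \cite{AB1} in positive entropy.

\section{Maps with more branches}\label{branches}

\noindent The proof of Theorem \ref{hyp} depends on there being only two boundary orbits, $u$ and $v$. We now show that its conclusion fails for general piecewise monotonic maps. The construction inserts intervals along one orbit of an interval exchange, in the manner of Denjoy. Pires \cite{Pi} used this insertion to produce piecewise contractions of slope $\frac12$. We use a backward orbit instead, and map the last interval onto the whole space.

\begin{theorem}\label{counter}
There is a transitive map $T$ of $[0,1]$ with positive entropy and finitely many affine branches, all of slope $2$, with the following properties.
\begin{enumerate}
\item On its coding space, some potential depending only on the first symbol has two ergodic equilibrium states, one of which has zero entropy.
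\item Some ergodic measure is not a weak$^*$ limit of periodic measures.
\end{enumerate}
\end{theorem}
\begin{proof}
Keane \cite{Ke} constructed a minimal interval exchange $E$ of $[0,1)$ with two different ergodic measures $\nu_1,\nu_2$. By minimality, both are non-atomic and fully supported. Choose an interval $I$ with $\nu_1(I)<\nu_2(I)$. Choose $p$ so that the points $p_n=E^{-n}p$, $n\ge0$, are equidistributed for $\nu_1$ and avoid $0$, the discontinuities of $E$ and the endpoints of $I$. These finitely many points, together with $p$, divide $(0,1)$ into open intervals $I_1,\dots,I_d$.

\textit{The map.} Let $G_n\subset[0,1]$ be the open interval of length $2^{-n-1}$ with left endpoint $\sum_{p_j<p_n}2^{-j-1}$. The $G_n$ are disjoint, are ordered like the $p_n$, and have total length $1$. For an open interval $U$, let $\widehat U$ be the convex hull of the $G_n$ with $p_n\in U$. The map $E$ sends the points $p_n$ in $I_i$ onto those in $EI_i$, preserving their order and lowering each index by one. So the increasing affine map from $\widehat{I_i}$ onto $\widehat{EI_i}$ has slope $2$ and sends $G_n$ to $G_{n-1}$. Define $T$ by these maps and by the increasing affine map from $G_0$ onto $(0,1)$. The values at the finitely many remaining points do not matter.

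Code $\widehat{I_i}$ by $i$ and $G_0$ by $*$. Let $c_n$ be the itinerary of $G_n$ up to and including its arrival in $G_0$, so that $|c_n|=n+1$. The map $T^{n+1}$ sends $G_n$ affinely onto $(0,1)$. Hence all finite concatenations of the $c_n$ occur, and the itinerary of Lebesgue almost every point is an infinite concatenation of them. So the admissible words are exactly the subwords of concatenations. Every open interval contains the cylinder of a concatenation, which an iterate of $T$ maps onto $(0,1)$. Thus $T$ is transitive, and its entropy is positive.

The sequences without $*$ form the coding $K$ of $E$. It has at most $dn$ words of length $n$, so its entropy is zero. It has no periodic point, since a periodic itinerary would force an iterate of $E$ to be the identity on an interval.

\textit{The potential.} Let $\psi(i)=1$ if $I_i\subset I$, and $\psi(i)=0$ otherwise. Let $\nu$ be an ergodic measure on $K$ that maximises $\int\psi$, and let $\lambda$ be the maximum. Then $\lambda\ge\nu_2(I)>\nu_1(I)$. Put $\ph(i)=\psi(i)-\lambda$ and $\ph(*)=-L$. Let $a_n$ be the exponential of the sum of $\ph$ over $c_n$. By the choice of $p$,
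$$\frac1n\log a_n\to\nu_1(I)-\lambda<0 .$$
So we can fix $L$ such that $\sum_na_n=1$, and then $\sum_nna_n<\infty$.

Let $\mu$ be ergodic. If $\mu[*]=0$, then $\mu$ is supported on $K$ and $h(\mu)+\int\ph\,d\mu\le0$, with equality for $\nu$. If $\mu[*]>0$, let $b_n$ be the relative frequency of $c_n$ among the concatenated words. Abramov's formula and Jensen's inequality give
$$h(\mu)+\int\ph\,d\mu\le\mu[*]\sum_nb_n\log\frac{a_n}{b_n}\le0 .$$
Equality holds when the words are chosen independently with law $(a_n)$. So $P(\ph)=0$, and both this measure and $\nu$ are equilibrium states. This proves (1).

Every $a_n$ is less than $1$, so $\log a_n\le-\eta(n+1)$ for some $\eta>0$ and all $n$. Every periodic sequence contains $*$, so every periodic measure gives $\ph$ an integral at most $-\eta$. Since $\int\ph\,d\nu=0$, the measure $\nu$ is not a limit of periodic measures on the coding space. The same holds on $[0,1]$. Indeed, $\nu$ projects to a non-atomic ergodic measure, $\ph$ becomes a step function, and only finitely many periodic orbits contain an endpoint of a branch. This proves (2).
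\end{proof}

\section{Final Remarks}\label{final}

\subsection*{Transitivity}
Transitivity cannot be dropped from Theorem \ref{main}. Let $M=1$, and let $a\prec11(01)^\infty$ be such that $\Sigma_a$ has positive entropy. A long alternating word $w$ cannot occur after $00$ or $11$. So the only ergodic measure that charges $[w]$ is the one on the orbit of $(01)^\infty$. This measure is an equilibrium state for large multiples of the indicator of $[w]$. Nor can symmetry be dropped from Theorem \ref{symmetric}, even for $M=1$; see the examples in \cite{AB2}.

\subsection*{Regularity}
The proof of Theorem \ref{main} uses the H\"older condition only through $\sum_nn\operatorname{var}_n\ph<\infty$. We do not know whether summable variations suffice.

\subsection*{Other piecewise monotonic maps}
In view of Theorems \ref{main} and \ref{counter}, it is natural to ask for the least number of branches with which Buzzi's conjecture can fail. Our argument does not treat maps with decreasing branches.

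\end{document}
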